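\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\reach}{\mathcal{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Off}[2]{#1^{\oplus #2}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\lfs}{lfs}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\card}{card}

\title{When alpha-complexes triangulate surfaces:\\ the sharp sampling thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
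\maketitle

\begin{abstract}
Let $P$ be a finite subset of a closed surface $\M\subseteq\R^3$ of reach at least $\reach$, with every point of $\M$ within distance $\eps$ of $P$. We show that a triangulation of $\M$ can be computed in polynomial time from $P$ and one scale parameter whenever $\eps<\reach$. For $\eps>\reach$, the sample does not determine the topology. The best previous guarantee was $\eps\le0.178\,\reach$. The algorithm returns a cycle of the $\alpha$-complex with the fewest triangles. We also prove that the restricted Delaunay complex triangulates $\M$ for $\eps<\reach$, and for sampling ratios below $\sqrt{2-\sqrt2}=0.765\ldots$ when density is measured by the local feature size. Both constants are optimal; the previous record was $0.634$. Finally, the $\alpha$-complex collapses onto the restricted Delaunay complex for all $\eps<(2-\sqrt2)\reach$, which is where the known tight guarantee on its homotopy type ends.
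\end{abstract}

\section{Introduction}

Let $\M\subseteq\R^3$ be an unknown closed surface and $P\subseteq\M$ a finite sample. \emph{Surface reconstruction} asks for a triangulation of $\M$, that is, a simplicial complex homeomorphic to $\M$, computed from $P$. Guarantees come under two density assumptions. We call $P$ a \emph{uniform $\eps$-sample} if every point of $\M$ is within distance $\eps$ of $P$; here $\eps$ is compared with a lower bound $\reach$ on the reach of $\M$. We call $P$ a \emph{local $\eps$-sample} if every $m\in\M$ is within distance $\eps\lfs(m)$ of $P$, where $\lfs$ is the local feature size. A uniform $\eps$-sample is a local $(\eps/\reach)$-sample.

The Crust and Cocone algorithms are correct on local $0.06$-samples \cite{AB,Cocone,Dey}. Attali, Cl\'emot, Dornelas and Lieutier \cite{ACDL} proved that the $\alpha$-complex of a sample of a hypersurface collapses onto a triangulation, provided its simplices satisfy three angle conditions. For uniform samples of surfaces, they verify these conditions when $\eps\le0.225\,\reach$. Their collapses can be found without knowing $\M$ when $\eps\le0.178\,\reach$. We know of no weaker requirement for an algorithm that does not see $\M$.

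A parallel line of work concerns the \emph{restricted Delaunay complex}, which is defined from both $P$ and $\M$. It triangulates $\M$ for uniform samples with $\eps\le0.225\,\reach$ \cite{ACDL}. For local samples, the constant $0.18$ of Dey \cite{Dey} was raised to $0.3245$ by Shewchuk \cite{Shewchuk}, and very recently to $0.634$ by Khoury \cite{Khoury}.

\subparagraph{Contributions.}
We determine the threshold for each of these questions. In the first three rows below, the numbers are values of $\eps/\reach$.

\begin{center}
\begin{tabular}{llll}
\hline
Guarantee & Previous & New & \\
\hline
Reconstruction from $P$ and $\alpha$ & $0.178$ \cite{ACDL} & $<1$ & Theorem~\ref{thm:algo}\\
$\alpha$-complex collapses to a triangulation & $0.225$ \cite{ACDL} & $<2-\sqrt2=0.585\ldots$ & Theorem~\ref{thm:collapse}\\
Restricted Delaunay, uniform samples & $0.634$ \cite{Khoury} & $<1$ & Theorem~\ref{thm:rdel}\\
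Restricted Delaunay, local samples & $0.634$ \cite{Khoury} & $<\sqrt{2-\sqrt2}=0.765\ldots$ & Theorem~\ref{thm:rdel}\\
\hline
\end{tabular}
\end{center}

We construct examples showing that the first, third and fourth constants cannot be increased. The first holds against every algorithm: above it, two non-homeomorphic surfaces can share a sample. The second constant is the one beyond which the union of balls around a sample can have the wrong homology at every radius \cite[Proposition~9]{Tight}.

Our results concern noiseless samples in $\R^3$. The conditional theorem of \cite{ACDL} also covers noise and higher dimensions, and we do not remove its angle conditions there. The optimal constant for reconstructing from a \emph{local} sample alone also remains open.

\subparagraph{Techniques.}
We never estimate the angle between a simplex and the surface. Instead, we show that the tangent plane at a point near a sample $p$ cuts the normal segment at $p$, and hence the Voronoi region of $p$. A plane through a Voronoi edge can cut only two of the three incident regions. So Voronoi edges are transverse to $\M$ and to its parallel surfaces. This fact drives the theorems on the restricted Delaunay complex and on collapses.

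The algorithm rests on a count. If $\M$ is connected of genus $g$, every cycle of the $\alpha$-complex that covers $\M$ has at least $2\card P+4g-4$ triangles, and equality forces it to be a triangulation. The restricted Delaunay complex attains this bound. A minimum cut therefore finds a triangulation, even when the $\alpha$-complex has the wrong homotopy type.

\subparagraph{Related work.}
That Voronoi regions contain long normal segments is the basic observation of Amenta and Bern \cite{AB}. Sphere sections of $\M$ are the main tool of Khoury \cite{Khoury}. He shows that triangles inscribed in them are oriented consistently with the normals at their vertices, a property that we do not need. We borrow the power-of-a-point description of tangent balls from \cite[Lemma~3.2]{Khoury}, where it is credited to Khoury and Shewchuk. Counting the endpoints of restricted Voronoi edges follows \cite{Shewchuk,Khoury}. The value $0.765$ appears in lemmas of Bjerkevik on curves \cite{Bj}. He also shows that local $0.72$-samples do not determine the topology, which is compatible with Theorem~\ref{thm:rdel} because the restricted complex depends on $\M$.

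Ordering collapses by altitude comes from \cite{ACDL}, and grouping simplices into intervals from \cite{BE}. Our count of local minima is in the spirit of \cite{Kalai}. Minimum cuts are a classical way to find surfaces \cite{Sullivan,LPK}, and optimal cycles for other objectives are used for reconstruction in \cite{AL,CLV}. In $\R^4$, the restricted Delaunay complex can fail for arbitrarily dense samples \cite{Oudot}.

\subparagraph{Outline.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:split} develops the geometric tools. Sections~\ref{sec:rdel}, \ref{sec:collapse} and \ref{sec:algo} treat the restricted Delaunay complex, the collapses and the algorithm. Section~\ref{sec:sharp} addresses optimality. Deferred proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Surfaces and altitude.}
We write $B(x,r)$ for the closed ball and $\Off Xr$ for the set of points within distance $r$ of $X$. The \emph{medial axis} of $\M$ is the set of points with several nearest points on $\M$. The distance from $m\in\M$ to it is $\lfs(m)$, and the \emph{reach} is the minimum of $\lfs$.

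\begin{tcolorbox}
A \emph{surface} is a compact $C^1$ surface in $\R^3$, without boundary, not necessarily connected, and of positive reach. This is the class $C^{1,1}$, which includes all $C^2$ surfaces. We fix a surface $\M$ and a number $\reach>0$ at most equal to its reach.
\end{tcolorbox}

A point off $\M$ is \emph{inside} if an odd number of components of $\M$ enclose it, and \emph{outside} otherwise. The \emph{altitude} $\alt(z)$ is the distance from $z$ to $\M$, counted negatively inside. It is $1$-Lipschitz. Let $U$ be the complement of the closure of the medial axis. On $U$, the nearest-point projection $\pi$ is continuous and $\alt$ is $C^1$. Its gradient $\n(z)$ is the outward unit normal at $\pi(z)$. Moreover,
\begin{equation}\label{eq:fed}
\alt(z+t\n(z))=\alt(z)+t\qquad\text{if } [z,z+t\n(z))\subseteq U.
\end{equation}
These facts are in \cite[Theorem~4.8]{Federer}. We also use that the reach is stable \cite[Theorem~4.19]{Federer}: if diffeomorphisms $f$ of $\R^3$ tend to the identity in the $C^2$ norm, the reach of $f(\M)$ is at least $\reach-o(1)$.

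The \emph{normal interval} of $p\in\M$ is
\[
I_p=\{p+t\n(p)\mid \alt(p+t\n(p))=t\},
\]
ordered by $t$. It contains $p\pm\reach\n(p)$, and each of its points has $p$ as a nearest point of $\M$. In particular, the open balls of radius $\reach$ centred at $p\pm\reach\n(p)$ miss $\M$.

\paragraph*{Delaunay complexes and collapses.}
For $\emptyset\ne\sigma\subseteq P$, the Voronoi cell $V(\sigma)$ is the set of points that have every element of $\sigma$ as a nearest sample. Note that $I_p\subseteq V(p)$. The Delaunay complex, the $\alpha$-complex and the restricted Delaunay complex are
\begin{gather*}
\Del(P)=\{\sigma\mid V(\sigma)\ne\emptyset\},\qquad
\Del(P,\alpha)=\{\sigma\mid V(\sigma)\cap\Off P\alpha\ne\emptyset\},\\
\Del_\M(P)=\{\sigma\mid V(\sigma)\cap\M\ne\emptyset\}.
\end{gather*}

\begin{tcolorbox}
The sample $P\subseteq\M$ is finite and in general position: no four of its points are coplanar and no five are cospherical.
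\end{tcolorbox}

The three complexes are then embedded in $\R^3$. The support of $\Del(P,\alpha)$ is contained in $\Off P\alpha$ and is homotopy equivalent to it \cite{Edelsbrunner}. A simplex is \emph{free} if it is a proper face of a simplex containing all its cofaces. A \emph{collapse} deletes a free simplex and its cofaces.

\section{Planes that split normal intervals}\label{sec:split}

In this section, we locate planes that cut the normal intervals of nearby points. We then derive constraints on points of $\M$ that lie on a common small sphere.

\subsection{Two splitting lemmas}

For $y\in U$, let $\lambda_y(z)=\n(y)\cdot(z-y)$. Its zero set is the tangent plane at $y$ to a level set of the altitude.

\begin{definition}[Splitting]
An affine function \emph{splits} $p\in\M$ if it is negative at some point of $I_p$ and positive at a later point. A point $y\in U$ splits $p$ if $\lambda_y$ does.
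\end{definition}

A function that splits $p$ is increasing along $I_p$. This gives the first two of the following observations.
\begin{itemize}
\item[(S1)] A convex combination of functions that split $p$ splits $p$.
\item[(S2)] If all points $y$ of a compact set split $p$, there are $z^-,z^+\in I_p$ with $\lambda_y(z^-)<0<\lambda_y(z^+)$ for all these $y$.
\item[(S3)] If $\lambda$ splits $a$ and vanishes at a point equidistant from $a$ and $b\in\M\setminus\{a\}$, then $\nabla\lambda$ is not parallel to $b-a$. Indeed, $I_a$ lies on one side of the bisector plane.
\end{itemize}

\begin{lemma}[Uniform splitting]\label{lem:uniform}
If $p\in\M$ and $\|y-p\|<\reach$, then $y$ splits $p$.
\end{lemma}

\begin{proof}
Scale so that $\reach=1$. Put $h=\alt(y)\in(-1,1)$ and $p^\pm=p\pm\n(p)$. The point $y-(1+h)\n(y)$ has altitude $-1$ and $p^+$ has altitude $1$. They are thus at distance at least $2$:
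\[
\|p^+-y\|^2+2(1+h)\lambda_y(p^+)+(1+h)^2\ge4.
\]
Comparing altitudes also gives $\|p^--y\|\ge1+h$. By the parallelogram law,
\[
2(1+h)\lambda_y(p^+)\ge4-\|p^+-y\|^2-\|p^--y\|^2=2-2\|p-y\|^2>0.
\]
Symmetrically, $\lambda_y(p^-)<0$.
\end{proof}

Set $\eps_0=\sqrt{2-\sqrt2}$. The local counterpart is proved in Appendix~\ref{app:local}.

\begin{lemma}[Local splitting]\label{lem:local}
Let $p,x,x'\in\M$ satisfy $\|x-p\|<\eps_0\lfs(x)$ and $\|x'-p\|<\eps_0\lfs(x')$, where $x=x'$ is allowed. Then $[x,x']\subseteq U$, and every $y\in[x,x']$ with $\n(y)\cdot(x'-x)=0$ splits $p$.
\end{lemma}

To handle both kinds of samples together, fix either $\varrho\equiv\reach$ or $\varrho=\eps_0\lfs$. Say that $x\in\M$ is \emph{close to} $p\in\M$ if $\|x-p\|<\varrho(x)$. The two lemmas and Rolle's theorem, applied to $\alt$ on $[x,x']$, give the following.

\begin{corollary}\label{cor:close}
If $x$ is close to $p$, then $x$ splits $p$. If $x$ and $x'$ are close to a common point, then some $y\in[x,x']$ has $\n(y)\cdot(x'-x)=0$. This $y$ splits every point to which both $x$ and $x'$ are close.
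\end{corollary}

\subsection{Three points on a small sphere}

\begin{lemma}[Three wedges]\label{lem:wedges}
Let $a,b,c\in\M$ be distinct. If $\lambda$ splits all three and vanishes at a point equidistant from them, then $\det(\nabla\lambda,b-a,c-a)\ne0$.
\end{lemma}

\begin{proof}
Otherwise, $\lambda$ vanishes on the line $\ell$ of points equidistant from $a,b,c$. Its zero set then consists of two half-planes bounded by $\ell$. The Voronoi regions of $\{a,b,c\}$ are three convex wedges with edge $\ell$ and disjoint interiors, and they contain $I_a$, $I_b$ and $I_c$. As $\lambda$ takes both signs on each wedge, each wedge contains one of the two open half-planes in its interior. This is impossible.
\end{proof}

\begin{lemma}[Unique centre]\label{lem:centre}
At most one point of $\M$ is both equidistant from and close to three distinct points $a,b,c\in\M$.
\end{lemma}

\begin{proof}
Given two such points, take $y$ between them as in Corollary~\ref{cor:close}. It is equidistant from $a,b,c$, it splits them, and $\n(y)$ is parallel to their plane. This contradicts Lemma~\ref{lem:wedges}.
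\end{proof}

\begin{lemma}[Sphere sections]\label{lem:section}
For $x\in\M$ and $0<\rho<\varrho(x)$, the set $\Gamma=\M\cap\partial B(x,\rho)$ is a simple closed curve.
\end{lemma}

\begin{proof}
The poles $x\pm\rho\n(x)$ of the sphere have altitudes $\pm\rho$, so every meridian meets $\Gamma$. By Lemma~\ref{lem:wedges} for $\lambda_x$, two opposite meridians together meet $\Gamma$ at most twice. So longitude is a continuous bijection from the compact set $\Gamma$ to the circle.
\end{proof}

The next lemma compares a chord of $\M$ in a bisector plane with the tangent at one of its ends.

\begin{lemma}[Chords]\label{lem:chord}
Let $a\ne b$ and $x\ne x'$ be points of $\M$. Suppose that each of $x,x'$ is equidistant from $a,b$ and close to them. Take $y$ as in Corollary~\ref{cor:close} and write $t_z=\n(z)\times(b-a)$. Then $x'-x$ is a nonzero multiple of $t_y$, and
\[
\big(t_x\cdot(c-a)\big)\big(t_y\cdot(c-a)\big)>0
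\]
for every $c\in\M\setminus\{a,b\}$ with $\|c-x\|=\|a-x\|$.
\end{lemma}

\begin{proof}
By (S3), $t_y\ne0$. The vector $x'-x$ is orthogonal to $\n(y)$ and to $b-a$, which proves the first claim.

By Lemma~\ref{lem:section}, the points $c$ in question form two open arcs from $a$ to $b$. The first factor never vanishes on them, by Lemma~\ref{lem:wedges}. If the second vanished, $x'$ would be equidistant from $a,b,c$, contradicting Lemma~\ref{lem:centre}. So it suffices to check the sign at one point of each arc.

Take $c$ so near $a$ that $x'$ is close to $c$. Then $\lambda_x$ and $\lambda_y$ both split $a,b,c$, and both vanish at $x$. By (S1) and Lemma~\ref{lem:wedges}, $\det(\nabla\lambda,b-a,c-a)$ stays nonzero as $\lambda$ moves linearly from $\lambda_x$ to $\lambda_y$. Its initial and final values are the two factors.
\end{proof}

\section{The restricted Delaunay complex}\label{sec:rdel}

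\begin{theorem}\label{thm:rdel}
Let $P$ be a uniform $\eps$-sample of $\M$ with $\eps<\reach$, or a local $\eps$-sample with $\eps<\sqrt{2-\sqrt2}$. If no Voronoi vertex lies on $\M$, then $\Del_\M(P)$ is a triangulation of $\M$ with vertex set $P$.
\end{theorem}

We use the Topological Ball Theorem of Edelsbrunner and Shah \cite{ES}. It states that $\Del_\M(P)$ triangulates $\M$ if every nonempty $V(\sigma)\cap\M$ is a closed ball of dimension $3-\card\sigma$ whose boundary is the intersection of $\M$ with the relative boundary of $V(\sigma)$.

\begin{proof}
Every sample is a vertex, since $p\in V(p)\cap\M$. Each $x\in V(\sigma)\cap\M$ is close to the points of $\sigma$, and therefore splits them. By (S3) and Lemma~\ref{lem:wedges}, $\M$ is transverse to all Voronoi facets and edges. Hence each nonempty $V(\sigma)\cap\M$ is a compact manifold with the required dimension and boundary. It remains to show that it is a ball.

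\medskip\noindent\textbf{Triangles.} Here $V(\sigma)\cap\M$ is a single point, by Lemma~\ref{lem:centre}.

\medskip\noindent\textbf{Edges.} Let $\gamma=V(ab)\cap\M$, a curve in the bisector plane $\Pi$ of $ab$. Choose $z_a^\pm\in I_a$ and $z_b^\pm\in I_b$ by (S2) for the set $\gamma$. The segments $[z_a^\pm,z_b^\pm]$ meet $\Pi$ at points $w^\pm$, and $\lambda_x(w^-)<0<\lambda_x(w^+)$ for all $x\in\gamma$. So no tangent of $\gamma$ is parallel to $w^+-w^-$. A closed $C^1$ curve in $\Pi$ has tangents in all directions, so $\gamma$ is a union of disjoint arcs.

Orient the arcs by the tangent field $t_x$. At the terminal endpoint $x$ of an arc, $t_x$ points out of $V(ab)$. Thus $x$ has a third nearest sample $c$ with $t_x\cdot(c-a)>0$. Suppose that $x'$ is the terminal endpoint of another arc. Lemma~\ref{lem:chord} gives $x'-x=\mu t_y$ with $\mu\ne0$ and $t_y\cdot(c-a)>0$. Since $x'\in V(a)$, we have $(x'-x)\cdot(c-a)\le0$, so $\mu<0$. Exchanging $x$ and $x'$ while keeping $y$ gives $\mu>0$, a contradiction. So $\gamma$ is a single arc.

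\medskip\noindent\textbf{Vertices.} Let $D=V(a)\cap\M$ and choose $z^\pm\in I_a$ by (S2) for $D$. Since $a\in D$, we have $\alt(z^+)>0$. A ray from $z^+$ meets $V(a)$ in an interval, on which $\alt$ has negative derivative at each of its zeros. So the ray meets $D$ at most once, and the central projection $f$ from $z^+$ to the sphere of directions embeds $D$.

Likewise, on a ray from $z^-$ the derivative is positive at each zero in $V(a)$. Hence $\alt\le0$ on $[z^-,x]$ for every $x\in D$. For $u\in[z^-,x]$, the segment $[z^+,u]\subseteq V(a)$ therefore meets $D$, so $f(u)\in f(D)$. The homotopy $(x,s)\mapsto(f|_D)^{-1}\big(f((1-s)x+sz^-)\big)$ thus contracts $D$ to a point. A compact contractible surface is a disk.
\end{proof}

\begin{remark}
General position serves here only to make the Delaunay faces simplices. With the polygonal form of the Topological Ball Theorem \cite[Proposition~2.1]{Khoury}, the same proof applies under exactly the hypotheses of \cite{Shewchuk,Khoury}.
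\end{remark}

\section{Collapsing the \texorpdfstring{$\alpha$}{alpha}-complex}\label{sec:collapse}

In this section, we remove the angle conditions of \cite{ACDL} for noiseless samples of surfaces. We use collapses of tetrahedra, as in \cite{ACDL}, together with collapses of triangles through a free edge.

\begin{theorem}\label{thm:collapse}
Let $P$ be a uniform $\eps$-sample with no Voronoi vertex on $\M$. Let $0<\alpha<\reach$, put $\beta=\reach-\sqrt{\reach^2-\alpha^2}$, and assume
\begin{equation}\label{eq:range}
\eps^2(\reach+\beta)<2\reach\beta(\reach-\beta).
\end{equation}
Then $\Del(P,\alpha)$ collapses onto $\Del_\M(P)$, which triangulates $\M$. For $\alpha=\sqrt{4\sqrt2-5}\,\reach$, condition \eqref{eq:range} reads $\eps<(2-\sqrt2)\reach$.
\end{theorem}

The values of $\alpha$ satisfying \eqref{eq:range} form the interior of the interval $I(\eps,0)$ of \cite{ACDL,Tight}. We scale so that $\reach=1$. Then \eqref{eq:range} is equivalent to $\alpha^2>\beta^2+\eps^2(1+\beta)$, so $\eps<\alpha$. The following computation is the one behind the homotopy theorem of \cite{Tight}.

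\begin{lemma}[Boundary points]\label{lem:boundary}
Assume \eqref{eq:range}. If $d(y,P)=\alpha$ and $p$ is a nearest sample of $y$, then $\alt(y)\lambda_y(p)<0$.
\end{lemma}

\begin{proof}
By symmetry, assume $h=\alt(y)\ge0$. Put $m=\pi(y)$ and $\n=\n(y)$, and let $q$ be a sample within distance $\eps$ of $m$. As $q$ avoids the open unit ball centred at $m-\n$, we have $2(q-m)\cdot\n\ge-\eps^2$. Hence $\alpha^2\le\|q-y\|^2\le h^2+\eps^2(1+h)$, which forces $h>\beta$. As $p$ avoids the open unit ball centred at $y+(1-h)\n$,
\[
2(1-h)\lambda_y(p)\le\alpha^2-(2h-h^2)<\alpha^2-(2\beta-\beta^2)=0.\qedhere
\]
\end{proof}

So a point of $\Off P\alpha$ that moves straight towards its projection never leaves $\Off P\alpha$. Consequently $\Off P\alpha$ deformation retracts onto $\M$.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $X=\Del(P,\alpha)$ and $K=\Del_\M(P)\subseteq X$. By the above and Theorem~\ref{thm:rdel}, both have the Euler characteristic of $\M$. Increasing $\alpha$ slightly preserves $X$ and \eqref{eq:range}. We may thus assume that $\alpha$ is not the minimum of $d(\cdot,P)$ on any Voronoi cell.

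Call $\sigma\in X\setminus K$ \emph{extra}. No vertex is extra and all tetrahedra of $X$ are. For an extra $\sigma$, the compact convex set $W(\sigma)=V(\sigma)\cap\Off P\alpha$ misses $\M$. By Lemma~\ref{lem:uniform}, its points split the vertices of $\sigma$. A \emph{foot} of $\sigma$ is a point of $W(\sigma)$ minimizing $|\alt|$. In Steps 1--3, we suppose that $W(\sigma)$ is outside $\M$; the other case is symmetric.

\medskip\noindent\textbf{Step 1: triangles.} By Lemma~\ref{lem:wedges}, $\alt$ has nonzero derivative along the segment $W(\sigma)$. So the foot is unique and is an endpoint. It is either a Voronoi vertex or at distance $\alpha$ from $P$. In the second case, we call the triangle \emph{loose}.

\medskip\noindent\textbf{Step 2: tetrahedra.} The foot is the circumcentre $v$. Any three of the four Voronoi edges at $v$ span the cone of a Voronoi region, on which $\lambda_v$ takes both signs. So the altitude increases along exactly two of these edges and decreases along the other two. Hence $v$ is the foot of exactly two triangles. It is the foot of at most one edge, namely their common edge.

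\medskip\noindent\textbf{Step 3: edges.} Let $y$ be a foot of an extra edge $ab$, and suppose that $y$ is not a Voronoi vertex. Its set $\tau$ of nearest samples is $\{a,b\}$ or $\{a,b,c\}$. The set $W(ab)$ is a polygon intersected with a ball whose interior it meets, so the Karush--Kuhn--Tucker conditions apply. They give
\[
\n(y)=\sum_{p\in\tau}\mu_p(p-y),\qquad \sum_{p\in\tau}\mu_p\ge0,\qquad \mu_c\le0\ \text{ if }c\in\tau,
\]
where $\sum\mu_p$ is the multiplier of the constraint $\|y-a\|\le\alpha$. By (S3) and Lemma~\ref{lem:wedges}, $\n(y)$ is not parallel to the affine hull of $\tau$. So $\sum\mu_p>0$ and $d(y,P)=\alpha$.

Lemma~\ref{lem:boundary} now gives $\lambda_y(p)<0$ for all $p\in\tau$. Since $1=\sum\mu_p\lambda_y(p)$, some coefficient is negative. If $\mu_q$ were the only positive one, we would get
\[
\lambda_y(q)=\sum_p\mu_p(p-y)\cdot(q-y)\ge\alpha^2\sum_p\mu_p>0,
\]
which is false. Hence $\tau=\{a,b,c\}$ and $\mu_a,\mu_b>0>\mu_c$. By the choice of $\alpha$, the point $y$ is not the circumcentre of $\tau$, so the vectors $p-y$ are independent. Thus $y$ determines the coefficients, and therefore the edge $ab$. Finally, $W(\tau)\subseteq W(ab)$, so $\tau$ is a loose triangle with foot $y$.

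\medskip\noindent\textbf{Step 4: counting.} Let $T$, $L$ and $E$ count the tetrahedra, the loose triangles and the extra edges. There are $2T+L$ extra triangles, so $\chi(X)=\chi(K)$ gives $E=T+L$. Call \emph{pivots} the $T+L$ feet of tetrahedra and loose triangles. Every extra edge has a foot, all its feet are pivots, and each pivot is a foot of at most one edge. Hence each extra edge has exactly one foot, and each pivot $y$ is the foot of exactly one edge $e_y$. The simplices with foot $y$ are those that contain $e_y$ and consist of nearest samples of $y$.

\medskip\noindent\textbf{Step 5: collapsing.} Process the pivots by decreasing $|\alt|$, deleting at $y$ all simplices with foot $y$. Any coface $\sigma$ of $e_y$ is extra and has its foot in $W(\sigma)\subseteq W(e_y)$. That foot is either $y$ or strictly farther from $\M$, in which case $\sigma$ is already deleted. So $e_y$ is free at its turn and the deletion is a collapse. Only $K$ remains at the end.
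\end{proof}

\section{Reconstruction up to the reach}\label{sec:algo}

Beyond the range of Section~\ref{sec:collapse}, the $\alpha$-complex can have spurious voids and tunnels. In this section, we extract a triangulation from it nevertheless, without using $\M$.

\subsection{Algorithm}

The \emph{dual graph} of $\Del(P)$ has a node for each tetrahedron and a node $\infty$ for the exterior of $\conv P$. It has an arc for each triangle, of capacity $1$ if the triangle is in $\Del(P,\alpha)$ and of infinite capacity otherwise. A set $Y$ of tetrahedra defines a cut. Its arcs are the triangles of the boundary $\partial Y$, which we orient outwards.

Let $Z$ be the unbounded component of $\R^3\setminus\Off P\alpha$, and let
\[
S=\{z\in\R^3\mid d(z,P)>\alpha\text{ and }d(z,Z)>\alpha\}.
\]
A \emph{seed} is a Delaunay tetrahedron that meets $S$.

\begin{algorithm}[h]
\caption{$\mathtt{FewestTriangles}(P,\alpha)$}
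\begin{algorithmic}
\FOR{the vertex set $Q$ of each connected component of $\Del(P,\alpha)$}
\STATE Build the dual graph and the seeds for $Q$;
\STATE Find a minimum cut $Y$ that contains all seeds and not $\infty$;
\STATE Output the triangles of $\partial Y$ and their faces;
\ENDFOR
\end{algorithmic}
\end{algorithm}

The running time is polynomial in $\card P$. Indeed, finding $Z$ and testing whether a tetrahedron meets $S$ are semi-algebraic problems with a bounded number of variables and polynomially many polynomials of bounded degree. Cylindrical algebraic decomposition solves such problems in polynomial time \cite{BPR}. We have not tried to optimize the exponent.

\subsection{Correctness}

\begin{theorem}[Correctness]\label{thm:algo}
Let $P$ be a uniform $\eps$-sample of $\M$ and let $\eps<\alpha<\reach$. Then $\mathtt{FewestTriangles}(P,\alpha)$ returns a triangulation of $\M$. It is a subcomplex of $\Del(P,\alpha)$ with vertex set $P$.
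\end{theorem}

We begin with two reductions. Distinct components of $\M$ are at distance at least $2\reach$, and each has reach at least $\reach$. So the sets $Q$ are uniform $\eps$-samples of the components of $\M$, and their $\alpha$-complexes are the components of $\Del(P,\alpha)$. We may therefore assume that $\M$ is connected, of genus $g$.

Next, a $C^2$-small diffeomorphism fixing $P$ moves $\M$ off the Voronoi vertices. It preserves $\eps<\alpha<\reach$ for slightly changed $\eps$ and $\reach$, and it does not affect the algorithm. We may thus assume that Theorem~\ref{thm:rdel} applies. By Euler's formula, $\Del_\M(P)$ has
\[
F_0=2\card P+4g-4
\]
triangles, and they all belong to $\Del(P,\alpha)$.

\begin{lemma}[Seeds]\label{lem:seeds}
The set $S$ lies inside $\M$ and contains the nonempty set $\{\alt<-\alpha\}$.
\end{lemma}

\begin{proof}
The set $Z$ is connected, unbounded and disjoint from $\M$, so it lies outside $\M$. A point of altitude less than $-\alpha$ is therefore at distance more than $\alpha$ from both $P$ and $Z$. Such points exist because $\alpha<\reach$.

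The set $O=\{\alt>\alpha\}$ is unbounded and misses $\Off P\alpha$. It is connected, since any path outside $\M$ can be pushed along the normals into $O$. Hence $O\subseteq Z$. Every point of nonnegative altitude satisfies $d(\cdot,O)\le\alpha$, so it is not in $S$.
\end{proof}

\begin{lemma}[A feasible cut]\label{lem:feasible}
Let $Y_0$ be the set of Delaunay tetrahedra whose circumcentres are inside $\M$. Then $S\subseteq\conv P$, every seed is in $Y_0$, and the cut $Y_0$ has capacity $F_0$.
\end{lemma}

\begin{proof}
Let $z\in S$. If $z\notin\conv P$, the ray from $z$ directed away from its nearest point in $\conv P$ moves away from all samples. It then misses $\M$, contradicting that $z$ is inside.

Now let $z$ lie in a Delaunay tetrahedron with circumcentre $v$ and circumradius $\rho$. Writing $z=\sum\nu_pp$ in barycentric coordinates, we get $\rho^2-\|z-v\|^2=\sum\nu_p\|z-p\|^2>\alpha^2$. For $u=(1-t)z+tv$ with $t\in[0,1]$ and any sample $q$,
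\begin{align*}
\|u-q\|^2&=(1-t)\|z-q\|^2+t\|v-q\|^2-t(1-t)\|z-v\|^2\\
&\ge(1-t)\|z-q\|^2+t\big(\rho^2-\|z-v\|^2\big)>\alpha^2.
\end{align*}
So $[z,v]$ misses $\M$, and $v$ is inside.

Finally, each Voronoi edge meets $\M$ at most once, and transversally. Unbounded edges end outside. Hence $\partial Y_0$ consists exactly of the triangles of $\Del_\M(P)$.
\end{proof}

The support of $\Del(P,\alpha)$ lies in $\Off\M\alpha$, where $\pi$ is defined.

\begin{lemma}[Fibres over samples]\label{lem:fibre}
The only point of the support of $\Del(P,\alpha)$ that projects to a sample $p$ is $p$ itself.
\end{lemma}

\begin{proof}
Suppose that $z\ne p$ lies in $\conv\sigma$, with $\sigma\in\Del(P,\alpha)$, and that $\pi(z)=p$. Then $z\in(p,o)$ for one of the points $o=p\pm\reach\n(p)$. Take $y\in V(\sigma)$ with $\rho=d(y,P)\le\alpha$, and consider the affine function
\[
f(u)=\big(\|u-o\|^2-\reach^2\big)-\big(\|u-y\|^2-\rho^2\big).
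\]
It is nonnegative on $\sigma$, so $f(z)\ge0$. But $f(p)\le0$ and $f(o)\le\rho^2-\reach^2<0$, so $f(z)<0$.
\end{proof}

\begin{lemma}[Fewest triangles]\label{lem:fewest}
Let $Y$ be a set of tetrahedra with $\partial Y\subseteq\Del(P,\alpha)$, one of which contains a point $z$ with $\alt(z)<-\alpha$. Then $\partial Y$ has at least $F_0$ triangles. If it has exactly $F_0$, they form a triangulation of $\M$ with vertex set $P$.
\end{lemma}

\begin{proof}
The cycle $\partial Y$ winds once around $z$. The straight-line homotopy to $\pi(\partial Y)$ stays in $\Off\M\alpha$, which avoids $z$. So $\pi$ maps $\partial Y$ to $\M$ with degree one.

At each edge, the triangles of $\partial Y$ induce the two directions equally often. Pair those inducing opposite directions in an arbitrary way, and glue each pair along the edge. This yields a closed oriented surface $\Sigma$, made of triangles, with a map of degree one to $\M$. Some component $\Sigma_1$ has nonzero degree. The induced map $H^1(\M;\mathbb Q)\to H^1(\Sigma_1;\mathbb Q)$ is then injective, so $\Sigma_1$ has genus $g_1\ge g$. Moreover, $\Sigma_1$ maps onto $\M$. By Lemma~\ref{lem:fibre}, it passes through every sample, so it has $N_1\ge\card P$ vertices. By Euler's formula, it has $2N_1+4g_1-4\ge F_0$ triangles.

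Suppose that $\partial Y$ has exactly $F_0$ triangles. Then, for \emph{every} pairing, $\Sigma$ is connected, has genus $g$, and has exactly one vertex over each sample. The vertices over $p$ are the cycles of the permutation that sends a triangle at $p$ to the next one around $p$. So this permutation is a single cycle.

If an edge $pq$ carried two pairs, we could exchange their partners. This composes the permutation at $p$ with a transposition, which splits it into two cycles, a contradiction. So every edge carries exactly one pair. The map from $\Sigma$ to the support of $\partial Y$ is then bijective on vertices, edges and triangles, and is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
By Lemma~\ref{lem:feasible}, the minimum cut $Y$ has capacity at most $F_0$. In particular, $\partial Y\subseteq\Del(P,\alpha)$. By Lemmas~\ref{lem:seeds} and \ref{lem:feasible}, some seed contains a point of altitude less than $-\alpha$. Lemma~\ref{lem:fewest} concludes the proof.
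\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

The following two results are proved in Appendix~\ref{app:sharp}. They leave undecided only the threshold values themselves.

\begin{proposition}\label{prop:ambiguous}
For every $\eps>\reach$, there are two non-homeomorphic surfaces of reach at least $\reach$ that have a common uniform $\eps$-sample.
\end{proposition}

\begin{proposition}\label{prop:dimple}
The conclusion of Theorem~\ref{thm:rdel} fails for some surface and uniform $\eps$-sample whenever $\eps>\reach$. It fails for some surface and local $\eps$-sample whenever $\eps>\sqrt{2-\sqrt2}$. In both cases, no Voronoi vertex lies on the surface.
\end{proposition}

\begin{remark}
Our examples are $C^{1,1}$. The uniform ones can be made $C^\infty$. By \cite{Smooth}, a surface can be approximated in the $C^1$ sense by $C^\infty$ surfaces with arbitrarily small loss of reach. A $C^2$-small diffeomorphism then brings the approximation back onto the finite sample, and a rescaling restores the reach. The defect in Proposition~\ref{prop:dimple} consists of transverse intersections, so it persists.
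\end{remark}

\appendix

\section{Omitted proof of Section~\ref{sec:split}}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put $k=1-\eps_0^2=\sqrt2-1$. For $y=(1-t)x+tx'$ with $t\in[0,1]$, let
\[
s=\|y-x\|\,\|y-x'\|,\qquad \Lambda=(1-t)\lfs(x)^2+t\lfs(x')^2.
\]
Every point $z$ satisfies $(1-t)\|z-x\|^2+t\|z-x'\|^2=\|z-y\|^2+s$. Taking $z=p$ gives $\|p-y\|^2+s<\eps_0^2\Lambda$. In particular, $\Lambda-s>0$, and we scale so that $\Lambda-s=1$. Taking $z\notin U$ gives $\|z-y\|\ge1$. So the open unit ball centred at $y$ lies in $U$, which proves the first claim, and
\begin{equation}\label{eq:power}
1-\|p-y\|^2>k\Lambda=k(1+s).
\end{equation}

Now suppose that $\n=\n(y)$ is orthogonal to $x'-x$, and let $h=\alt(y)$. By \eqref{eq:fed}, $\alt(y\pm\n)=h\pm1$. Since $x\in\M$ and $x-y\perp\n$,
\[
\|x-y\|^2+1=\|x-(y\pm\n)\|^2\ge(h\pm1)^2.
\]
The same holds for $x'$. Hence $1+s\ge(1+|h|)^2$.

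The normal line at $p$ meets $\partial B(y,1)$ at two points $e^\pm=p\pm r_\pm\n(p)$ with $r_\pm>0$. By \eqref{eq:fed}, $\alt(e^\pm)=\pm r_\pm$, so $e^\pm\in I_p$. The power of $p$ with respect to the sphere and \eqref{eq:power} give
\begin{equation}\label{eq:product}
r_+r_-=1-\|p-y\|^2>k(1+|h|)^2.
\end{equation}

Suppose that $\lambda_y(e^+)\le0$. Then $\|e^+-(y-\n)\|\le\sqrt2$, and comparing altitudes yields $r_+\le k+h$. Also $\|(y+\n)-e^-\|\le2$, which yields $r_-\le1-h$. Since $0<1-k<2k$,
\[
r_+r_-\le(k+h)(1-h)\le k+(1-k)|h|\le k(1+|h|)^2.
\]
This contradicts \eqref{eq:product}. So $\lambda_y(e^+)>0$, and symmetrically $\lambda_y(e^-)<0$.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:sharp}}\label{app:sharp}

\subsection{Two surfaces with a common sample}

We connect the corners of a square in two ways. Ambiguous samples of plane curves go back to \cite{ABE}, and Bjerkevik \cite{Bj} extends such examples to surfaces.

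\begin{proof}[Proof of Proposition~\ref{prop:ambiguous}]
Let $\reach=1$, and define $\omega\in(0,\pi/4)$ by $2\cos\omega=1+\cos\frac\pi4$, so $\omega<0.55$. In the plane, go straight from $(0,1)$ to $(1,1)$. Turn left along a unit circle through the angle $\frac\pi4+\omega$, then right along a unit circle through the angle $\omega$. These two arcs have total length $\frac\pi4+2\omega<2$. They end parallel to the diagonal, at signed distance $(\cos\frac\pi4-\cos\omega)+(1-\cos\omega)=0$ from it. Continue along the diagonal to $(L,L)$, with $L$ large.

Reflecting this path in both coordinate axes gives an upper and a lower \emph{branch}. Join $(L,L)$ to $(L,-L)$ by the long arc of the circle tangent to the diagonals at these points, and do the same on the left. This gives a connected closed curve $C$. Let $C'$ be obtained by reflecting the two branches in the diagonal and keeping the two large arcs. Then $C'$ has two components.

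Both curves have curvature at most $1$. Such a curve has reach at least $1$ unless some chord of length less than $2$ is normal to it at both ends \cite{LSDR,Durumeric}. Distinct branches are at distance $2$. On the upper branch of $C$, the ends of a chord shorter than $2$ both have abscissa at least $-1$, or both at most $1$. On either part, the tangent direction varies by at most $\frac\pi4+\omega<\frac\pi2$, so the chord is not normal. The other branches are congruent to this one. Short chords with an end on a large arc are nearly tangent. So both curves have reach at least $1$.

The set $C\cap C'$ contains $(\pm1,\pm1)$, the diagonal segments and the large arcs. The rest of each curve consists of arcs of length at most $2$ with ends in $C\cap C'$. Revolve both curves about a distant line in their plane. We obtain a torus $\M$ and a pair of tori $\M'$, each of reach at least $1$. Every point of $\M\cup\M'$ is within distance $1$ of $\M\cap\M'$. A sufficiently dense finite subset of $\M\cap\M'$ is then a uniform $\eps'$-sample of both, for any $\eps'\in(1,\eps)$. General position is obtained by applying one $C^2$-small diffeomorphism to the sample and both surfaces, and rescaling.
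\end{proof}

\subsection{A sphere with two dimples}

\begin{proof}[Proof of Proposition~\ref{prop:dimple}]
Take $k=1$ in the uniform case and $k=\sqrt2-1$ in the local case. Let $\eta>0$ tend to $0$.

\medskip\noindent\textbf{The surface.} Use cylindrical coordinates $(r,z)$. In a meridian half-plane, let $o=(\eta,0)$ and $c=(0,\zeta)$, where $\zeta=\sqrt{(1+k)^2-\eta^2}$. The unit circle $C_1$ about $o$ is externally tangent to the circle $C_2$ of radius $k$ about $c$. Start at $a=(0,\zeta-k)$, follow $C_2$ to the point of tangency, and then follow $C_1$ over its top to $(1+\eta,0)$. Reflect this profile in $z=0$ and revolve it. The resulting surface $\M$ has two small concave spherical caps and tends to the unit sphere.

Let $A_\eta=\{z=0,\ r\le\eta\}\cup\{r=0,\ |z|\ge\zeta\}$. Extend each normal of $\M$ in both directions until it hits $A_\eta$, or indefinitely if it does not. The resulting open segments are pairwise disjoint: in the upper meridian quadrant, they belong to a pencil through $c$ and a pencil through $o$. Each endpoint is equidistant from the foot of its normal and from another point of $\M$, so that foot is not a nearest point of anything beyond the endpoint. Hence the medial axis lies in $A_\eta$. It follows that, uniformly in $m\in\M$,
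\[
\lfs(m)\ge d(m,A_0)-o(1)\ge k-o(1).
\]

\medskip\noindent\textbf{The sample.} Let $\Pi$ be the plane of the profile. The tangent from $c$ to $C_1$ on the side away from the axis touches $\M$ at a point $x_0$, and it meets $\M$ nowhere else. Turn it slightly about $c$ into a line $\ell\subseteq\Pi$ that cuts off an arc $\gamma\ni x_0$ of length at most $\eta$.

Rotate $a$ about $\ell$ by two small opposite angles to get $b$ and $b'$. They lie on the upper cap, because $c\in\ell$. The bisector of $bb'$ is $\Pi$, and $\ell$ is equidistant from $a,b,b'$. The points of $\Pi$ at least as near to $b$ as to $a$ form the half-plane bounded by $\ell$ that does not contain $a$. This half-plane meets $\M$ exactly in $\gamma$.

Let $\Omega=\bigcup_{w\in\gamma}B(w,\|w-b\|)$. Let $P$ consist of $a,b,b'$ and of a generic $\eta$-dense finite subset of the part of $\M$ outside $\Omega$ and the caps. Then $P$ is in general position, and no Voronoi vertex is on $\M$. We have $V(bb')\cap\M=\gamma$. The only other sample nearest to a point of $\gamma$ is $a$, at the two endpoints. So the edge $bb'$ of $\Del_\M(P)$ lies in exactly one triangle, and $\Del_\M(P)$ is not a closed surface.

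\medskip\noindent\textbf{The density.} Let $\cos\theta=1/(1+k)$. As $\eta\to0$, the point $a$ tends to the north pole, and $x_0$ tends to a point at angle $\theta$ from it. The unsampled region $\M\cap\Omega$ tends to a disk of angular radius $\theta$ on the unit sphere, whose boundary passes through the pole. Let $m\in\M$ tend to a point at angular distance $s\in[0,\theta]$ from the complement of this disk. Then
\[
d(m,P)^2\le2-2\cos s+o(1).
\]

For $k=1$, we have $\theta=\pi/3$. So $d(m,P)\le1+o(1)$, while the reach is at least $1-o(1)$. Rescaling settles the uniform case.

For $k=\sqrt2-1$, we have $\theta=\pi/4$. If $s=0$, then $d(m,P)/\lfs(m)\to0$. Otherwise, the limit point is in the upper hemisphere, at angle at least $s$ from the pole. Its squared distance to $A_0$ is then at least $\min\{1,\,3-2\sqrt2\cos s\}=3-2\sqrt2\cos s$. Finally,
\[
(2-\sqrt2)(3-2\sqrt2\cos s)-(2-2\cos s)=(6-4\sqrt2)\Big(\cos s-\tfrac1{\sqrt2}\Big)\ge0.
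\]
By compactness, $d(m,P)\le(\eps_0+o(1))\lfs(m)$ uniformly on $\M$, which settles the local case.
\end{proof}

\end{document}
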